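\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\tor}{{\mathfrak t}}
\newcommand{\torh}{{\mathfrak h}}
\newcommand{\Ll}{{\mathbf L}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Scal}{\operatorname{Scal}}

\begin{document}

\title[Levi--K\"ahler quotients of products of spheres]
{Levi--K\"ahler quotients of products of spheres,\\ by exchange of basis vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

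\begin{abstract}
Apostolov, Calderbank, Gauduchon and Legendre showed that the toric
Levi--K\"ahler structures on a product of odd dimensional spheres correspond
to the labelled polytopes with the combinatorial type of a product of
simplices. We give a short self-contained proof, based on exchanging one vector
of a basis at a time. It uses no convexity theorem for momentum maps, no
determinants and no connectedness argument. It also shows that one of the three
equivalent conditions in the original statement needs a nondegeneracy
hypothesis. We then recover the symplectic potential of these metrics, and
their weighted extremality over projective cubes.
\end{abstract}

\maketitle

\section*{Introduction}

Dividing a round CR sphere by a weighted circle action yields a distinguished
K\"ahler metric on a weighted projective space. In~\cite{ACGL}, Apostolov,
Calderbank, Gauduchon and Legendre extended this construction to CR manifolds
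of higher codimension. The circle is replaced by a transverse abelian Lie
algebra $\g$, and a covector $\lambda\in\g^*$ selects a component of the Levi
form. When this component is positive, the quotient is K\"ahler.

Their principal examples are products of spheres. Here a pair $(\g,\lambda)$
amounts to a system of affine inequalities, defining a polyhedron $\Delta$.
The main result~\cite[Thm.~4]{ACGL} says that the pair defines a
Levi--K\"ahler structure exactly when $\Delta$ has the combinatorial type of
the corresponding product of simplices, and that $\Delta$ is then the momentum
image. (Statements and numbering from~\cite{ACGL} refer to the arXiv version of
August 2017.) The proof given there, which is the only one we know of, has
three ingredients. The momentum image is found using the convexity theorem for
toric contact manifolds of arbitrary codimension~\cite{tcg}. Transversality is
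obtained by expanding a determinant and comparing the orientations at the
vertices of $\Delta$. Positivity comes from a connectedness argument on the
regions where the affine functions have prescribed signs.

We replace all three by two remarks in linear algebra. First, a preimage of any
point of $\Delta$ under the momentum map can be written down, by normalizing
its coordinates sphere by sphere. Secondly, transversality and positivity are
easier to prove together than apart. Together they say that certain vectors
$b_1,\dots,b_\ell$, one for each sphere, form a basis of $\g^*$ in which
$\lambda$ has positive coordinates. Solving for $b_i$ shows that this condition
is convex in each $b_i$ separately. It therefore spreads from the vertices of
the product of simplices, where it expresses the combinatorial hypothesis, to
every point.

One correction is needed. Condition (ii) of~\cite[Thm.~4]{ACGL} asks only that
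$\g$ be transverse and that the momentum image be $\Delta$. We show that this
is equivalent to positive \emph{semi}definiteness, and Example~\ref{ex} shows
that it does not imply definiteness. The equivalence holds once the pair in
(ii) is understood to be nondegenerate, or $\Delta$ to be simple.

The linear algebra has close relatives in optimization. Combinatorial products
of simplices are the feasible regions of ``grid'' linear programs, where it is
standard to describe them by bases in which a fixed vector has positive
coordinates~\cite{GMR,Morris}. The determinants of these bases are known to
share a sign; Klaus~\cite[Thm.~3.14]{Klaus} proves this by Cramer's rule, and
his argument, combined with multilinearity, could replace our
Lemma~\ref{l:exchange}. Our normalization is the familiar way of recovering a
policy from its state-action frequencies in a Markov decision process (see
e.g.~\cite{MM1}). What we add is the use of these ideas for Levi pairs, and the
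determinant-free argument just described.

Section~\ref{s:pairs} recalls the definitions and puts them in coordinates.
Section~\ref{s:main} proves the characterization, Theorem~\ref{t:main}, without
appeal to any outside result, and then derives the symplectic potential
of~\cite[Thm.~5]{ACGL}. Section~\ref{s:curv} recovers the weighted extremality
of~\cite[Thm.~6]{ACGL}, following an idea of Apostolov and
Calderbank~\cite{AC}. We do not treat the more general toric CR submanifolds
also considered in~\cite{ACGL}.

\section{Levi pairs on products of spheres}\label{s:pairs}

\subsection{Spheres, pairs and polytopes}

Fix positive integers $m_1,\dots,m_\ell$ with sum $m$, and let
$\cS=\{(i,r): 1\le i\le\ell,\ 0\le r\le m_i\}$. The elements of $\cS$ with a
given first entry form a \emph{block}. On $\C^\cS$ put
$\sigma_s=\frac12|z_s|^2$ and $\vartheta_s=\arg z_s$. The sets
\[
\Sigma=\Bigl\{\sigma\in\R_{\ge0}^\cS:\sum_r\sigma_{ir}=1
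\text{ for all }i\Bigr\},\qquad N=\{z\in\C^\cS:\sigma(z)\in\Sigma\}
\]
are a product of simplices and a product of spheres $\Sph^{2m_i+1}$. The
standard torus $\T^\cS$ acts on $N$, and $v\in\R^\cS$ generates the vector
field $K_v=\sum_s v_s\,\partial/\partial\vartheta_s$. The CR distribution
$\cD=TN\cap JTN$ is the common kernel of the smooth, pointwise independent
$1$-forms
\[
\alpha_i=\sum_r\sigma_{ir}\,d\vartheta_{ir}.
\]
It is the direct sum of the (nonzero) CR distributions $\cD_i$ of the spheres,
and $g_i:=d\alpha_i(\cdot,J\cdot)$ is the euclidean metric of the $i$-th
factor.

Let $\cA$ be an $m$-dimensional affine space, $\torh$ the space of affine
functions on $\cA$, and $\Ll\colon\R^\cS\to\torh$ a linear surjection. Write
$L_s=\Ll(e_s)$. The \emph{pair} $(\g,\lambda)$ defined by $\Ll$ consists of the
$\ell$-dimensional space $\g$ of those $v$ for which $\Ll(v)$ is constant, and
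the linear form $\lambda(v)$ given by this constant. Its \emph{polytope} is
\[
\Delta=\{x\in\cA: L_s(x)\ge0\text{ for all }s\in\cS\},
\]
which a priori may be empty or unbounded.

\begin{defn}[\cite{ACGL}]
We call $(\g,\lambda)$ a \emph{Levi pair} if $v\mapsto K_v \bmod\cD$ is an
isomorphism $\g\to T_zN/\cD_z$ for every $z\in N$. There is then a unique
$1$-form $\eta^\lambda$ vanishing on $\cD$ with $\eta^\lambda(K_v)=\lambda(v)$
for all $v\in\g$. The Levi pair is \emph{nondegenerate} or \emph{positive} if
the form $h=d\eta^\lambda(\cdot,J\cdot)$ on $\cD$ is everywhere nondegenerate
or positive definite. Its \emph{horizontal momentum map} $\mu\colon N\to\cA$ is
defined by $L_s(\mu)=\eta^\lambda(K_{e_s})$.
\end{defn}

\subsection{Coordinates}

Let $a_s\in\g^*$ be the restriction to $\g$ of the $s$-th coordinate of
$\R^\cS$. The injective affine map $x\mapsto(L_s(x))_{s\in\cS}$ takes $\cA$
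into $\{y\in\R^\cS:\sum_s y_sa_s=\lambda\}$. This space has dimension $m$,
since the $a_s$ span $\g^*$, so we may identify it with $\cA$. Then
\begin{equation}\label{eq:Delta}
\Delta=\Bigl\{y\in\R^\cS_{\ge0}:\sum_s y_sa_s=\lambda\Bigr\}.
\end{equation}

A nonempty face of $\Delta$ or $\Sigma$ is determined by the \emph{zero set}
$\{s:y_s=0\}$ of any point $y$ in its relative interior. To say that $\Delta$
has the \emph{same combinatorial type} as $\Sigma$, meaning that their face
posets are isomorphic compatibly with the labels $s\in\cS$, is thus to say that
the points of $\Delta$ and of $\Sigma$ have the same zero sets. Those of
$\Sigma$ are the subsets of $\cS$ containing no block.

For $\sigma\in\Sigma$ we put
\[
b_i(\sigma)=\sum_r\sigma_{ir}a_{ir}\in\g^*.
\]
The formulae in the next lemma also appear in~\cite{ACGL}, where $t_i$ is
called $2\chi_i$.

\begin{lemma}\label{l:coords}
The pair $(\g,\lambda)$ is a Levi pair if and only if
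$b_1(\sigma),\dots,b_\ell(\sigma)$ is a basis of $\g^*$ for every
$\sigma\in\Sigma$. In that case, writing
$\lambda=\sum_i t_i(\sigma)b_i(\sigma)$, we have
\begin{equation}\label{eq:coords}
\eta^\lambda=\sum_i t_i\alpha_i,\qquad h=\sum_i t_i\,g_i|_\cD,\qquad
\mu_{ir}=t_i\sigma_{ir}.
\end{equation}
In particular, $h$ is positive definite, positive semidefinite or nondegenerate
exactly when all the $t_i$ are positive, nonnegative or nonzero respectively.
\end{lemma}

\begin{proof}
The $\alpha_i$ identify $T_zN/\cD_z$ with $\R^\ell$, and
$\alpha_i(K_v)=b_i(\sigma)(v)$ for $v\in\g$. This gives the first assertion,
and shows that $\sum_i t_i\alpha_i$ has the defining properties of
$\eta^\lambda$. Differentiating, and noting that $dt_i\wedge\alpha_i$ vanishes
on $\cD$, gives $h$. Evaluating on $K_{e_{ir}}$ gives $\mu$.
\end{proof}

\section{Levi--K\"ahler structures and products of simplices}\label{s:main}

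\subsection{The characterization}

\begin{thm}\label{t:main}
Let $N=\Sph^{2m_1+1}\times\dots\times\Sph^{2m_\ell+1}$, and let $(\g,\lambda)$
be any pair, with polytope $\Delta$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(\g,\lambda)$ is a positive Levi pair.
\item[(ii)] $(\g,\lambda)$ is a nondegenerate Levi pair and $\mu(N)=\Delta$.
\item[(iii)] $\Delta$ is compact and has the same combinatorial type as
$\Sigma$.
\end{enumerate}
Moreover, an arbitrary Levi pair has $\mu(N)=\Delta$ if and only if $h$ is
positive semidefinite.
\end{thm}

Call an $\ell$-tuple in $\g^*$ \emph{$\lambda$-positive} if it is a basis in
which all coordinates of $\lambda$ are positive. By Lemma~\ref{l:coords}, (i)
says that $(b_1(\sigma),\dots,b_\ell(\sigma))$ is $\lambda$-positive for every
$\sigma\in\Sigma$.

\begin{lemma}\label{l:exchange}
Fix $b_j\in\g^*$ for all $j\neq i$. Then the set of $b_i$ for which
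$(b_1,\dots,b_\ell)$ is $\lambda$-positive is convex.
\end{lemma}

\begin{proof}
If the set is nonempty, then $\lambda$ and the $b_j$ with $j\ne i$ form a
basis. Solving $\lambda=\sum_j t_jb_j$ for $b_i$ shows that the set is the
convex cone
\[
\Bigl\{c\lambda-\sum_{j\ne i}c_jb_j:\ c>0,\ c_j>0\Bigr\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t:main}}]
We begin with the last assertion, so let $(\g,\lambda)$ be a Levi pair. Any
$y\in\Delta$ can be written as $y_{ir}=c_i\sigma_{ir}$ with
$c_i=\sum_r y_{ir}$ and $\sigma\in\Sigma$ (if $c_i=0$, choose that block of
$\sigma$ arbitrarily). By~\eqref{eq:Delta}, $\lambda=\sum_i c_ib_i(\sigma)$.
Hence $c_i=t_i(\sigma)$, and $y=\mu(z)$ for any $z\in N$ over $\sigma$. Thus
$\Delta\subseteq\mu(N)$ always holds. By~\eqref{eq:coords}, the opposite
inclusion holds exactly when all $t_i\ge0$, that is, when $h$ is positive
semidefinite.

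\smallskip
(i)$\Leftrightarrow$(ii). This follows, because a form is positive definite if
and only if it is positive semidefinite and nondegenerate.

\smallskip
(i)$\Rightarrow$(iii). The set $\Delta=\mu(N)$ is compact. Since all $t_i>0$,
the points $\mu(z)$ and $\sigma(z)$ have the same zero set for every $z\in N$.

\smallskip
(iii)$\Rightarrow$(i). Choose one element $(i,r_i)$ from each block. Some point
of $\Delta$ has exactly these coordinates nonzero, so
$\lambda=\sum_i c_ia_{ir_i}$ with all $c_i>0$. If the $a_{ir_i}$ satisfied a
nontrivial linear relation, we could move $(c_i)$ along it until some $c_i$
first reached zero. This would give a point of $\Delta$ vanishing on a whole
block, contrary to (iii). Hence $(a_{1r_1},\dots,a_{\ell r_\ell})$ is
$\lambda$-positive for every choice of $r_1,\dots,r_\ell$.

Now let $\sigma\in\Sigma$. As $b_1(\sigma)$ is a convex combination of the
$a_{1r}$, Lemma~\ref{l:exchange} shows that
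$(b_1(\sigma),a_{2r_2},\dots,a_{\ell r_\ell})$ is $\lambda$-positive for every
choice of $r_2,\dots,r_\ell$. Repeating this in positions $2,\dots,\ell$, we
find that $(b_1(\sigma),\dots,b_\ell(\sigma))$ is $\lambda$-positive.
\end{proof}

Nondegeneracy cannot simply be omitted from (ii), even when $\Delta$ is compact
and every $L_s$ defines a facet.

\begin{ex}\label{ex}
Take $N=\Sph^3\times\Sph^3\times\Sph^3$, $\cA=\R^3$ and
\[
L_{10}=x_1,\quad L_{11}=x_2+x_3-x_1,\qquad
L_{i0}=x_i,\quad L_{i1}=1-x_i\quad(i=2,3).
\]
Then $\g$ has the basis $e_{10}+e_{11}-e_{20}-e_{30}$, $e_{20}+e_{21}$,
$e_{30}+e_{31}$. In the dual basis,
\[
\lambda=(0,1,1),\quad b_1=(1,0,0),\quad b_2=(-\sigma_{20},1,0),\quad
b_3=(-\sigma_{30},0,1).
\]
So this is a Levi pair, with $(t_1,t_2,t_3)=(\sigma_{20}+\sigma_{30},1,1)$, and
therefore $\mu(N)=\Delta$. However, $h$ degenerates where $z_{20}=z_{30}=0$,
and $\Delta$ is a cube with one edge collapsed to a point.
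\end{ex}

\begin{rem}
In (ii), nondegeneracy may be replaced by simplicity of $\Delta$, in the sense
that at most $m$ of the $L_s$ vanish at any of its points. Indeed, over a
vertex of $\Sigma$ the point $\mu$ already has $m$ zero coordinates, so the
nonnegative numbers $t_i$ must all be positive there. The last paragraph of the
proof then gives (i).
\end{rem}

Let $\tor=\torh/\R$ be the space of linear parts of affine functions. Compact
toric symplectic orbifolds are classified by simple labelled polytopes whose
normals $dL_s$ lie in a lattice $\Lambda\subset\tor$. The orbifold attached to
such data is the symplectic quotient
$\{z\in\C^\cS:\sigma(z)\in\Delta\}/G$, where $G$ is the kernel of the induced
map $\T^\cS\to\tor/2\pi\Lambda$~\cite{Delzant,LT}.

\begin{cor}[\cite{ACGL}]
If $\Delta$ has the combinatorial type of $\Sigma$, this orbifold is
equivariantly symplectomorphic to the Levi--K\"ahler quotient $N/G$.
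\end{cor}

\begin{proof}
The map $z_{ir}\mapsto\sqrt{t_i}\,z_{ir}$ is an equivariant diffeomorphism from
$N$ onto $\{z:\sigma(z)\in\Delta\}$. Its inverse is radial projection in each
block, by the first paragraph of the proof of Theorem~\ref{t:main}. It pulls
back the primitive $\sum_s\sigma_s\,d\vartheta_s$ of the flat symplectic form
to $\eta^\lambda$.
\end{proof}

\subsection{The symplectic potential}

Let $x_1,\dots,x_m$ be affine coordinates on $\cA$, viewed also as functions on
$N$ via $\mu$, and put
$\theta_j=\sum_s(\partial L_s/\partial x_j)\vartheta_s$. Where no $z_s$
vanishes, \eqref{eq:coords} gives
\[
d\eta^\lambda=\sum_s d\mu_s\wedge d\vartheta_s=\sum_j dx_j\wedge d\theta_j.
\]
A function $U(x)$ is a \emph{symplectic potential}~\cite{Guillemin} for $h$ if
\[
h=\sum_{j,k}\bigl(U_{,jk}\,dx_j\,dx_k+H_{jk}\,d\theta_j\,d\theta_k\bigr),
\qquad H=(\Hess U)^{-1}.
\]

\begin{thm}[{\cite[Thm.~5]{ACGL}}]\label{t:potential}
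For any Levi pair, on the open set where all $z_s$ and all $t_i$ are nonzero,
$h$ has the symplectic potential
\[
U=\frac12\sum_{i,r}L_{ir}\log\frac{L_{ir}}{\sum_q L_{iq}}.
\]
\end{thm}

\begin{proof}
Substituting $L_{ir}=t_i\sigma_{ir}$ gives
$U=\frac12\sum L_{ir}\log\sigma_{ir}$. Using $\sum_r d\sigma_{ir}=0$ twice, we
obtain $dU=\frac12\sum(\log\sigma_{ir})\,dL_{ir}$ and
\[
\Hess U=\sum_{i,r}\frac{d\sigma_{ir}\otimes dL_{ir}}{2\sigma_{ir}}
=\sum_{i,r}t_i\frac{d\sigma_{ir}^2}{2\sigma_{ir}}.
\]
By~\eqref{eq:coords}, this is the restriction of $h$ to the subbundle of $\cD$
on which all $d\vartheta_s$ vanish. That subbundle is $h$-orthogonal to the one
on which all $d\sigma_s$ vanish, and $J$ interchanges the two. As
$d\eta^\lambda$ is nondegenerate on $\cD$, the $dx_j$ form a coframe on the
first and the $d\theta_j$ on the second. Now $h=d\eta^\lambda(\cdot,J\cdot)$
and $J^2=-1$ force the matrix of $h$ on the second to be $(\Hess U)^{-1}$.
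\end{proof}

Up to a factor, $U$ is a conditional entropy. The same Hessian occurs in the
theory of Markov decision processes, where it gives Kakade's
metric~\cite[Thm.~11]{MM2}.

\section{Curvature over projective cubes}\label{s:curv}

Suppose now that all $m_i=1$, so that $\ell=m$, and that the conditions of
Theorem~\ref{t:main} hold. We call $\Delta$ a \emph{projective cube} if there
is an affine function $w$, positive on $\Delta$, of the form
$w=\beta_iL_{i0}+\gamma_iL_{i1}$ for every $i$. This means that the hyperplanes
of opposite facets meet inside $\{w=0\}$, possibly at infinity. The metric $h$
is \emph{$(w,p)$-extremal} if
\[
\Scal_{w,p}:=w^2\Scal(h)-2(p-1)\,w\,d^*dw-p(p-1)|dw|^2
\]
is an affine function of the momenta. We use Abreu's formula
$\Scal(h)=-\sum H_{jk,jk}$~\cite{Abreu}. Since
$d^*dw=-\sum H_{jk,j}w_{,k}$ and $|dw|^2=\sum H_{jk}w_{,j}w_{,k}$, the product
rule gives, as in~\cite{AM},
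\begin{equation}\label{eq:abreu}
\Scal_{w,p}=-w^{p+1}\sum_{j,k}\bigl(w^{1-p}H_{jk}\bigr)_{,jk}.
\end{equation}
Apostolov and Calderbank~\cite{AC} explained the weight $p=m+2$ by CR
invariance, which in the toric case becomes projective invariance. The proof
below is their idea carried out in coordinates.

\begin{thm}[{\cite[Thm.~6]{ACGL}}]
The Levi--K\"ahler metric of a projective cube is $(w,m+2)$-extremal.
\end{thm}

\begin{proof}
Evaluating $w$ on the facet $L_{i0}=0$ shows that $\gamma_i>0$. Hence
$w,L_{10},\dots,L_{m0}$ span $\torh$, and so form a basis. The functions
$\xi_i=L_{i0}/w$ therefore define a projective transformation, under which
Lebesgue measure becomes $d\xi=c\,w^{-(m+1)}dx$ for a constant $c>0$. For any
function $f(\xi)$, with $\xi$-derivatives denoted by subscripts, we have
$d(wf)=(f-\sum\xi_jf_j)\,dw+\sum f_j\,dL_{j0}$, whence
\begin{equation}\label{eq:hess}
\Hess(wf)=w\sum_{j,k}f_{jk}\,d\xi_j\,d\xi_k.
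\end{equation}
Put $\zeta_i=L_{i1}/w=(1-\beta_i\xi_i)/\gamma_i$. By
Theorem~\ref{t:potential}, $U=w\sum_i u_i(\xi_i)$, where
\[
2u_i=\xi_i\log\xi_i+\zeta_i\log\zeta_i-(\xi_i+\zeta_i)\log(\xi_i+\zeta_i).
\]
Differentiating twice, $A_i:=1/u_i''=2\gamma_i^2\xi_i\zeta_i(\xi_i+\zeta_i)$ is
a polynomial in $\xi_i$ of degree at most $3$. Applying~\eqref{eq:hess} to both
$U$ and $wf$ gives $\sum H_{jk}(wf)_{,jk}=\sum A_if_{ii}$. If $f$ has compact
support in the interior of $\Delta$, then~\eqref{eq:abreu} and integration by
parts yield
\begin{align*}
\int\frac{\Scal_{w,m+2}}{w}\,f\,d\xi
&=-c\int w^{-(m+1)}\sum_{j,k}H_{jk}(wf)_{,jk}\,dx\\
&=-\int\sum_i A_if_{ii}\,d\xi=-\int f\sum_i A_i''\,d\xi.
\end{align*}
Thus $\Scal_{w,m+2}=-w\sum_i A_i''(\xi_i)$. This is a linear combination of $w$
and the $L_{i0}$, and so is affine.
\end{proof}

\end{document}
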